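# A short proof of propagation of singularities for anharmonic Schrödinger equations, for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Rodino and Wahlberg proved that the equation $\partial_tu+i(|x|^{2k}+(-\Delta)^m)u=0$ preserves the filter of annular singularities of a tempered distribution when $\frac1k+\frac1m>\frac23$. We give a short proof that works for all $k$ and $m$. It rests on one estimate for Gaussian wave packets and two applications of the binomial theorem. It uses no composition calculus, parametrices, Sobolev spaces or bootstrap. A final section reproves their companion theorem on the anisotropic Gabor wave front set.

## 1. Introduction

### 1.1 Setting

Fix integers $d,k,m\ge1$. For $z=(x,\xi)\in\mathbb R^{2d}$ put
$$h(z)=|x|^{2k}+|\xi|^{2m},\qquad \sigma=\frac km,\qquad \theta=(1+h)^{1/(2k)}\asymp 1+|x|+|\xi|^{1/\sigma}.$$
The symbol class $G^r$ consists of the smooth functions $q$ with
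$$|\partial_x^\alpha\partial_\xi^\beta q|\le C_{\alpha\beta}\,\theta^{\,r-|\alpha|-\sigma|\beta|}.$$
We write $q^w$ for the Weyl operator with symbol $q$, and $\mathcal S=\mathcal S(\mathbb R^d)$. The following definitions are those of [1].

- A symbol $q\in G^r$ is *elliptic on* $\Omega\subseteq\mathbb R^{2d}$ if, for some $c>0$, we have $|q(z)|\ge c\,\theta(z)^r$ for all large $z\in\Omega$.
- A set is *annular* if it is a union of level sets of $h$.
- A distribution $u\in\mathcal S'$ is *smooth in* an annular set $\Omega$ if $q^wu\in\mathcal S$ for some $r\in\mathbb R$ and some $q\in G^r$ elliptic on $\Omega$.
- The *filter of singularities* $\mathcal F(u)$ consists of the annular sets $\Gamma$ such that $u$ is smooth in the complement of $\Gamma\cup\{h\le1\}$.

Let $p\ne0$, let $a$ be a smooth real function equal to $h^p$ outside a compact set, and let $A=a^w$. We consider
$$\partial_tu+iAu=0,\qquad u(0)=u_0\in\mathcal S'.\tag{1}$$
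Solutions are understood in $C^1(\mathbb R;\mathcal S')$, a class that contains the solutions constructed in [1]. The main case is $p=1$ and $a=h$, that is, $A=|x|^{2k}+(-\Delta)^m$.

### 1.2 Previous results

The main theorem of Cappiello, Rodino and Wahlberg [1, Theorem 1.5] states that $\mathcal F(u(t))=\mathcal F(u_0)$ for all $t$, provided that $a=h$ and
$$\frac1k+\frac1m>\frac23.\tag{2}$$
Their proof [1, §§3, 6, 7] uses the Weyl composition formula, a parametrix, continuity on anisotropic Shubin–Sobolev spaces, and a description of these spaces by fractional powers of $A$. It then gains regularity step by step from a commutator of order $2k-3(1+\sigma)$. Condition (2) says that this order is negative.

For $p\le p_c:=\frac12(\frac1k+\frac1m)$, the same authors determine the evolution of the anisotropic Gabor wave front set [1, Theorem 1.4]. They quote the case $p=p_c$ from [2, Theorem 8.3].

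Rodino and Wahlberg [3] have since introduced a filter of general, not necessarily annular, sets and characterized it by the short-time Fourier transform. They extend the two wave front set results to this filter. They also treat $p_c<p\le p_c+\frac14\min(\frac1k,\frac1m)$ when $d=1$. For $p=1$ they quote the theorem of [1], with the restriction (2). I know of no other proof of that theorem.

### 1.3 What is new

**Theorem A.** *Let $d,k,m\ge1$ and $p>0$ be arbitrary. For every $u_0\in\mathcal S'$, problem (1) has a unique solution, and*
$$\mathcal F(u(t))=\mathcal F(u_0)\qquad\text{for all }t\in\mathbb R.$$
*Moreover, if $u_0$ is smooth in an annular set $\Omega$, there is a single $q\in G^0$, elliptic on $\Omega$, such that $\{q^wu(t):t\in\mathbb R\}$ is bounded in $\mathcal S$.*

This contains [1, Theorem 1.5] and removes (2), which excludes, for example, all pairs $k,m\ge3$. It also covers all positive powers and is uniform in time.

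The main contribution is the proof. A Gaussian packet centred at $z$ is an approximate eigenvector of $q^w$, with eigenvalue $q(z)$, to every order (Lemma 1). One binomial expansion turns this into elliptic regularity and replaces the parametrix (Lemma 2). A second shows that $e^{-itA}$ couples different energy shells only negligibly, and replaces the bootstrap (Lemma 3). Existence and uniqueness follow from the same lemmas.

The proof is complete at the end of Section 4. It uses only basic functional analysis and the textbook facts in Section 2. Section 5 is a complement that proves both cases of [1, Theorem 1.4] at once. No result of [1, 2, 3] is used anywhere.

**Borrowed ideas.** Propagating singularities through the wave packet matrix of the propagator is a known method; see [4]. Proposition 4 is an annular version of the characterization in [3], with a direct proof. Its use of a Gaussian-smoothed cutoff goes back to Hörmander [5]. Lemma 3 iterates the usual proof that eigenvectors with different eigenvalues are orthogonal. Section 5 adapts the classical propagation of coherent states [6, 7].

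## 2. Notation and standard facts

The pairing $(\cdot,\cdot)$ extends the $L^2$ product and is conjugate linear in its second argument. We write $\|\cdot\|$ for the $L^2$ norm and $\langle z\rangle=(1+|z|^2)^{1/2}$. Integrals and convolutions on $\mathbb R^{2d}$ use Lebesgue measure divided by $(2\pi)^d$.

Implied constants may depend on fixed data, including $N$, $\varepsilon$ and multi-indices. They never depend on points of phase space, and in Sections 3 and 4 they do not depend on $t$. A function *decays rapidly* on a set if it is $O(\theta^{-N})$ there for every $N$.

### Symbols

Put
$$\rho=\min(1,\sigma),\qquad \ell=\log\theta,\qquad \delta_\lambda(x,\xi)=(\lambda x,\lambda^\sigma\xi).$$
Since $h\circ\delta_\lambda=\lambda^{2k}h$, we have $h\in G^{2k}$ and $a\in G^{2kp}$. The quotient rule gives $\partial_{x_j}\ell\in G^{-1}$ and $\partial_{\xi_j}\ell\in G^{-\sigma}$. Hence $g\circ\ell\in G^0$ whenever $g$ and all its derivatives are bounded.

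Up to constants, $\theta(z)$ lies between two positive powers of $\langle z\rangle$. From $\theta(z+v)\lesssim\theta(z)\theta(v)$ we get Peetre's inequality
$$\theta(z+v)^s\lesssim\theta(z)^s\theta(v)^{|s|}\qquad(s\in\mathbb R).$$
If $q\in G^r$, every derivative of $q$ of positive order is $O(\theta^{r-\rho})$. So there is an $L$ such that, for all $\gamma$,
$$\big|\partial_v^\gamma\big(q(z+v)-q(z)\big)\big|\lesssim\theta(z)^{r-\rho}\langle v\rangle^L.\tag{3}$$
For $\gamma=0$ this uses the mean value theorem.

### Wave packets

Define
$$T_zf(y)=e^{i\xi\cdot(y-x/2)}f(y-x),\qquad \phi(y)=\pi^{-d/4}e^{-|y|^2/2},$$
$$\phi_z=T_z\phi,\qquad Vu(z)=(u,\phi_z).$$
Let $W(v)=2^de^{-|v|^2}$ on $\mathbb R^{2d}$, so that $\int W=1$.

Each $u\in\mathcal S'$ is bounded by one Schwartz seminorm. Hence there is an $M=M(u)$ such that
$$|(u,T_zf)|\lesssim\theta(z)^M\quad\text{uniformly for $f$ in any bounded subset of }\mathcal S.\tag{4}$$

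We use four standard facts. See [8, §11.2] for the first and [9, Chapter 2] for the next two.

**(S1) Inversion.** For $u\in\mathcal S'$ and $f\in\mathcal S$,
$$(u,f)=\int Vu(z)\,(\phi_z,f)\,dz.$$
The same formula holds with any $L^2$-normalized Schwartz function in place of $\phi$. We have $u\in\mathcal S$ if and only if $Vu$ decays rapidly, and the norms $\sup\theta^N|Vu|$ define the topology of $\mathcal S$.

**(S2) Covariance.** We have $T_z^{-1}b^wT_z=b(z+\cdot)^w$. The formal adjoint of $b^w$ is $\bar b^{\,w}$.

**(S3) Anti-Wick formula.** For $b\in G^0$ and $u\in\mathcal S'$, in the weak sense,
$$(b*W)^wu=\int b(z)\,Vu(z)\,\phi_z\,dz.$$

**(S4) Continuity on $\mathcal S$.** Fix $L\ge0$, $0\le\kappa<1$ and constants $C_\gamma$. The operators $b^w$ with $|\partial^\gamma b(v)|\le C_\gamma\langle v\rangle^{L+\kappa|\gamma|}$ for all $\gamma$ form an equicontinuous family on $\mathcal S$. They act on $\mathcal S'$ by duality.

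Theorem A needs only $\kappa=0$. For completeness, here is the proof of (S4); compare [10]. With $J(x,\xi)=(\xi,-x)$, a Gaussian integration gives the equality below, and $N$ integrations by parts give the inequality:
$$|(b^w\phi_w,\phi_z)|=\Big|\int b\big(v+\tfrac{z+w}2\big)W(v)\,e^{iv\cdot J(w-z)}\,dv\Big|\lesssim\frac{\langle z+w\rangle^{L+\kappa N}}{\langle z-w\rangle^{N}}.\tag{5}$$
The right side is $\lesssim\langle z\rangle^{L-(1-\kappa)N}\langle w\rangle^{L+2N}$. Since $V(b^wf)(z)=\int(b^w\phi_w,\phi_z)\,Vf(w)\,dw$, the claim follows from (S1).

## 3. One estimate and two binomial expansions

**Lemma 1.** *Let $q\in G^r$ and $N\ge0$. Then*
$$(q^w-q(z))^N\phi_z=\theta(z)^{N(r-\rho)}\,T_zf_z,$$
*where $\{f_z:z\in\mathbb R^{2d}\}$ is bounded in $\mathcal S$.*

*Proof.* Put $b_z(v)=\theta(z)^{\rho-r}\big(q(z+v)-q(z)\big)$. By (S2), the identity holds with $f_z=(b_z^w)^N\phi$. By (3) and (S4), the operators $b_z^w$ are equicontinuous on $\mathcal S$. ∎

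**Lemma 2.** *Let $q\in G^r$ be elliptic on a set $\Omega$. If $u\in\mathcal S'$ and $q^wu\in\mathcal S$, then $Vu$ decays rapidly on $\Omega$.*

*Proof.* Expand $(q(z)-q^w)^Nu$ by the binomial theorem and pair with $\phi_z$. This gives
$$q(z)^N\,Vu(z)=\big(u,(\bar q(z)-\bar q^{\,w})^N\phi_z\big)-\sum_{j=1}^N\binom Nj q(z)^{N-j}\,V\big((-q^w)^ju\big)(z).$$
The sum decays rapidly, because $(q^w)^ju\in\mathcal S$ for $j\ge1$. By Lemma 1 and (4), the first term on the right is $O(\theta(z)^{M+N(r-\rho)})$, with $M$ independent of $N$.

Dividing by $q(z)^N$ gives $|Vu(z)|\lesssim\theta(z)^{M-N\rho}$ for large $z\in\Omega$. Since $N$ is arbitrary and $Vu$ is locally bounded, the lemma follows. ∎

From now until Section 5, assume $p>0$. The operator $A$ is symmetric on $\mathcal S$, and the symbols $a\pm i\in G^{2kp}$ are elliptic on $\mathbb R^{2d}$. If $u\in L^2$ and $(A\pm i)u=0$, then $u\in\mathcal S$ by Lemma 2, so $u=0$ by symmetry. Thus $A$ is essentially self-adjoint. Denote its closure again by $A$, and put
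$$U_t=e^{-itA},\qquad K_t(z,w)=(U_t\phi_w,\phi_z).$$
Unitarity gives $|K_t|\le1$.

**Lemma 3.** *For every $\varepsilon>0$ and every $N$, uniformly in $t\in\mathbb R$,*
$$|K_t(z,w)|\lesssim\theta(z)^{-N}\theta(w)^{-N}\qquad\text{when }|\ell(z)-\ell(w)|\ge\varepsilon.$$

*Proof.* Let $r=2kp>0$ and $\tau=\max(\theta(z),\theta(w))$. Write
$$a(z)-a(w)=\big(A-a(w)\big)+\big(a(z)-A\big).$$
The operator $A$ is self-adjoint, preserves $\mathcal S$ and commutes with $U_t$. So the binomial theorem gives
$$(a(z)-a(w))^nK_t(z,w)=\sum_{j=0}^n\binom nj\Big(U_t(A-a(w))^j\phi_w,\ (a(z)-A)^{n-j}\phi_z\Big).$$
By Cauchy–Schwarz and Lemma 1, the modulus of the right side is
$$\lesssim\big(\theta(z)^{r-\rho}+\theta(w)^{r-\rho}\big)^n\lesssim\tau^{\,n(r-\min(r,\rho))}.$$

The hypothesis gives $|\theta(z)^r-\theta(w)^r|\ge(1-e^{-r\varepsilon})\tau^r$. Since $a/\theta^r\to1$ at infinity, we also have $\sup_{\theta\le\tau}|a-\theta^r|=o(\tau^r)$. Hence $|a(z)-a(w)|\gtrsim\tau^r$ for large $\tau$, and therefore
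$$|K_t(z,w)|\lesssim\tau^{-n\min(r,\rho)}.$$
For bounded $\tau$ this estimate follows from $|K_t|\le1$. Now take $n$ large. ∎

## 4. Proof of Theorem A

### 4.1 Existence and uniqueness

By (S1), for $f\in\mathcal S$,
$$V(U_tf)(z)=\int K_t(z,w)\,Vf(w)\,dw.\tag{6}$$
Lemma 3 and $|K_t|\le1$ give $|K_t(z,w)|\lesssim\theta(z)^{-N}\theta(w)^N$ for all $z,w$. So the operators $U_t$ are equicontinuous on $\mathcal S$. In particular, $\partial_t^nV(U_tf)=V(U_t(-iA)^nf)$ decays rapidly, uniformly in $t$. By Taylor's formula, $t\mapsto U_tf$ is smooth with values in $\mathcal S$.

Consequently
$$(u(t),f):=(u_0,U_{-t}f)\tag{7}$$
defines a solution of (1). Conversely, for any solution, the function $s\mapsto(u(s),U_{s-t}f)$ has derivative zero; the product rule is justified by the Banach–Steinhaus theorem. So every solution satisfies (7).

Taking $f=\phi_z$ in (7) and using (S1), we extend (6) to
$$V(u(t))(z)=\int K_t(z,w)\,Vu_0(w)\,dw.\tag{8}$$

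### 4.2 Smoothness in terms of $V$

For an annular set $\Omega$, put
$$\Omega_\varepsilon=\{z:\operatorname{dist}(\ell(z),\ell(\Omega))<\varepsilon\}.$$

**Proposition 4.** *A distribution $u\in\mathcal S'$ is smooth in $\Omega$ if and only if $Vu$ decays rapidly on $\Omega_\varepsilon$ for some $\varepsilon>0$.*

*Proof.* Suppose that $q^wu\in\mathcal S$, where $q\in G^r$ is elliptic on $\Omega$. Put $z_s=\delta_{e^s}z$. For large $z$ and $|s|\le1$ we have $\theta(z_s)\asymp\theta(z)$, and
$$\frac d{ds}\ell(z_s)=\frac{h(z_s)}{1+h(z_s)}\ge\frac12,\qquad \Big|\frac d{ds}q(z_s)\Big|=\big|(x\cdot\nabla_xq+\sigma\xi\cdot\nabla_\xi q)(z_s)\big|\lesssim\theta(z)^r.$$
Let $\varepsilon\le\frac12$ and let $z\in\Omega_\varepsilon$ be large. Since $\Omega$ is annular, the first inequality gives an $s$ with $|s|\le2\varepsilon$ and $z_s\in\Omega$. The second then gives
$$|q(z)|\ge(c-C\varepsilon)\,\theta(z)^r,$$
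with $c,C>0$ independent of $\varepsilon$. So $q$ is elliptic on $\Omega_\varepsilon$ for small $\varepsilon$, and Lemma 2 applies.

Conversely, suppose that $Vu$ decays rapidly on $\Omega_\varepsilon$. Let $g$ be the indicator function of the $\varepsilon/2$-neighbourhood of $\ell(\Omega)$ in $\mathbb R$, convolved with a mollifier supported in $(-\varepsilon/2,\varepsilon/2)$. Then $b=g\circ\ell\in G^0$ equals $1$ on $\Omega$ and vanishes outside $\Omega_\varepsilon$.

Put $q=b*W$. Peetre's inequality gives $q\in G^0$, and (3) gives $|q-b|\lesssim\theta^{-\rho}$. Thus $q$ is elliptic on $\Omega$. By (S3),
$$q^wu=\int b(z)\,Vu(z)\,\phi_z\,dz.\tag{9}$$
This integral converges in $\mathcal S$, because $b\,Vu$ decays rapidly and each Schwartz seminorm of $\phi_z$ grows polynomially. ∎

### 4.3 Propagation

Let $u_0$ be smooth in $\Omega$. By Proposition 4, $Vu_0$ decays rapidly on some $\Omega_{2\varepsilon}$. Let $z\in\Omega_\varepsilon$. For every $N$, the integrand in (8) is $O(\theta(z)^{-N}\theta(w)^{-N})$:

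- If $|\ell(w)-\ell(z)|<\varepsilon$, then $w\in\Omega_{2\varepsilon}$ and $\theta(w)\asymp\theta(z)$. Use the rapid decay of $Vu_0$ and $|K_t|\le1$.
- Otherwise, use Lemma 3 and the polynomial bound (4) for $Vu_0$.

Integrating in $w$ shows that $V(u(t))$ decays rapidly on $\Omega_\varepsilon$, uniformly in $t$. By Proposition 4, $u(t)$ is smooth in $\Omega$. The symbol $q$ in (9) depends only on $\Omega$ and $\varepsilon$, and (9) shows that $\{q^wu(t):t\in\mathbb R\}$ is bounded in $\mathcal S$.

We have proved $\mathcal F(u_0)\subseteq\mathcal F(u(t))$. Applying this to the solution $s\mapsto u(t+s)$ at time $s=-t$ gives the reverse inclusion. This proves Theorem A. ∎

## 5. Complement: the wave front set for $p\le p_c$

A point $z_*\ne0$ lies outside the anisotropic Gabor wave front set $\mathrm{WF}(u)$ if
$$Vu(\delta_\lambda z)=O(\lambda^{-\infty})\qquad(\lambda\to\infty),$$
uniformly for $z$ near $z_*$. Let $\chi_t$ be the Hamilton flow of the homogeneous symbol $h^p$ on $\mathbb R^{2d}\setminus0$. It preserves $h$, so it exists for all time.

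**Theorem B** ([1, Theorem 1.4]). *Let $0\ne p\le p_c$ and $u_0\in\mathcal S'$. Then (1) has a unique solution, and for all $t\in\mathbb R$,*
$$\mathrm{WF}(u(t))=\begin{cases}\chi_t(\mathrm{WF}(u_0))&\text{if }p=p_c,\\ \mathrm{WF}(u_0)&\text{if }p<p_c.\end{cases}$$

Existence and uniqueness were proved above for $p>0$. For $p<0$, estimate (5) applies to $a$ with $L=\kappa=0$. By Peetre's inequality, $A$ is then bounded for each norm $\sup\theta^N|Vf|$. So the exponential series defines $U_t$ on $\mathcal S$, and the argument around (7) applies unchanged.

For $\lambda\ge1$ put
$$\hbar=\lambda^{-1-\sigma},\qquad \nu=\lambda^{(1-\sigma)/2},\qquad S_\lambda f(y)=\nu^{-d/2}f(y/\nu).$$
Let $\Lambda=\sqrt\hbar\,\delta_\lambda$. Then $\Lambda(x,\xi)=(\nu x,\xi/\nu)$ and $S_\lambda^{-1}b^wS_\lambda=(b\circ\Lambda)^w$.

**Lemma 5.** *Let $u\in\mathcal S'$ and $z_*\ne0$. If $z_*\notin\mathrm{WF}(u)$, then $z_*$ has a neighbourhood $O$ such that*
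$$(u,T_{\delta_\lambda z}S_\lambda f)=O(\lambda^{-\infty}),$$
*uniformly for $z\in O$ and $f$ in any bounded subset of $\mathcal S$. Conversely, this estimate for $f=\phi$ implies $z_*\notin\mathrm{WF}(u)$.*

*Proof.* For the first assertion take $g_1=S_\lambda f$ and $g_2=\phi$. For the second take $g_1=\phi$ and $g_2=S_\lambda\phi$. Inversion with the window $g_2$ gives
$$|(u,T_{\delta_\lambda z}g_1)|\le\hbar^{-d}\int|(u,T_{\delta_\lambda(z+w)}g_2)|\;|(T_{\delta_\lambda w}g_2,g_1)|\,dw.$$
By hypothesis, there is an $\varepsilon>0$ such that the first factor is $O(\lambda^{-\infty})$ for $|z-z_*|<\varepsilon$ and $|w|<\varepsilon$. For these $z$ and all $w$, it is $O(\lambda^M\langle w\rangle^M)$ for some $M$.

Since $\rho\le(1+\sigma)/2$, both windows satisfy
$$\big\||y|^Ng_j\big\|\lesssim\lambda^{(1-\rho)N},\qquad \big\||D|^Ng_j\big\|\lesssim\lambda^{(\sigma-\rho)N},$$
where $D=-i\nabla$. Write $w=(x,\xi)$. Use $|\lambda x|\le|y|+|y-\lambda x|$ and Cauchy–Schwarz, and argue likewise for $\lambda^\sigma\xi$ on the Fourier side. This bounds the second factor by $C_N\langle\lambda^\rho w\rangle^{-N}$. Splitting the integral at $|w|=\varepsilon$ proves both assertions. ∎

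*Proof of Theorem B.* Fix $t$. All estimates below are uniform for $s$ between $0$ and $t$, for $z$ in a compact subset of $\mathbb R^{2d}\setminus0$, and for large $\lambda$.

**Step 1: a moving frame.** Put
$$\mu=\lambda^{2kp}\hbar=\lambda^{2k(p-p_c)}\le1,\qquad \zeta_s=\chi_{\mu(s-t)}(z),\qquad z_s=\delta_\lambda\zeta_s.$$
The points $\zeta_s$ stay in a compact subset of $\mathbb R^{2d}\setminus0$. By homogeneity, $z_s$ is a Hamilton trajectory of $a$. Differentiating the definition of $T_z$ shows that $T_{z_s}^{-1}(\partial_sT_{z_s})$ has Weyl symbol $v\mapsto-i\nabla a(z_s)\cdot(v+\frac12z_s)$.

Let $\Phi_s=e^{i\Theta(s)}T_{z_s}S_\lambda$, where $\Theta(t)=0$ and $\Theta'(s)=\frac12\nabla a(z_s)\cdot z_s-a(z_s)$. By (S2),
$$(\partial_s+iA)\Phi_s=\Phi_s(\partial_s+ib_s^w),\qquad b_s(v)=a(z_s+\Lambda v)-a(z_s)-\nabla a(z_s)\cdot\Lambda v.\tag{10}$$

**Step 2: Taylor expansion.** Define $R_s$ by
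$$b_s=Q_s+\sqrt\hbar\,R_s,\qquad Q_s(v)=\tfrac\mu2\,(h^p)''(\zeta_s)\,v\cdot v.$$
Fix a small $c>0$. Where $\sqrt\hbar|v|\le c$, we have $a(z_s+\Lambda v)=\mu\hbar^{-1}h^p(\zeta_s+\sqrt\hbar\,v)$. There Taylor's formula gives $|\partial^\gamma R_s(v)|\lesssim\langle v\rangle^3$.

Where $\sqrt\hbar|v|\ge c$, we have $\lambda\lesssim\langle v\rangle^{2/(1+\sigma)}$. Hence $\hbar^{-1}$, $\theta(z_s)$ and $\theta(z_s+\Lambda v)$ are bounded by fixed powers of $\langle v\rangle$, and the matrix $\Lambda$ has norm
$$\lambda^{|1-\sigma|/2}\lesssim\langle v\rangle^\kappa,\qquad \kappa=\frac{|1-\sigma|}{1+\sigma}<1.$$
Since $a$ and all its derivatives are $O(\theta^{1+\sigma})$, we obtain $|\partial^\gamma R_s(v)|\lesssim\langle v\rangle^{L+\kappa|\gamma|}$ for a fixed $L$. By (S4), the operators $R_s^w$ are equicontinuous on $\mathcal S$.

**Step 3: an approximate solution.** We use the standard solution of quadratic Schrödinger equations [7, Chapter 3]. The equation $(\partial_s+iQ_s^w)f=0$ has a unitary propagator $P(s,s')$ that acts on $\mathcal S$. It conjugates the vector of operators $(y,D)$ by the linear Hamilton flow of $Q_s$. The coefficients of $Q_s$ are bounded, so this flow is bounded. Therefore the $P(s,s')$ are equicontinuous on $\mathcal S$.

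Define
$$f_0(s)=P(s,t)\phi,\qquad f_j(s)=-i\int_t^sP(s,s')\,R_{s'}^wf_{j-1}(s')\,ds',\qquad f=\sum_{j=0}^{N-1}\hbar^{j/2}f_j.$$
Each $f_j(s)$ stays in a bounded subset of $\mathcal S$. We have $f(t)=\phi$, and telescoping gives
$$(\partial_s+ib_s^w)f=i\hbar^{N/2}R_s^wf_{N-1}.$$

**Step 4: conclusion.** By (1) and (10),
$$\frac d{ds}\big(u(s),\Phi_sf(s)\big)=\big(u(s),\,i\hbar^{N/2}\Phi_sR_s^wf_{N-1}(s)\big)=O(\lambda^M\hbar^{N/2}).$$
Here $M$ is independent of $N$, because by Banach–Steinhaus a single Schwartz seminorm bounds all the $u(s)$. Integrating from $0$ to $t$ gives
$$|(u(t),T_{\delta_\lambda z}S_\lambda\phi)|\le|(u_0,T_{\delta_\lambda\zeta_0}S_\lambda f(0))|+C_N\lambda^M\hbar^{N/2}.$$

If $p=p_c$, then $\mu=1$ and $\zeta_0=\chi_{-t}(z)$. Since $N$ is arbitrary, Lemma 5 gives $\mathrm{WF}(u(t))\subseteq\chi_t(\mathrm{WF}(u_0))$.

If $p<p_c$, then $\mu\to0$, so $\zeta_0\to z$ uniformly as $\lambda\to\infty$. Lemma 5 gives $\mathrm{WF}(u(t))\subseteq\mathrm{WF}(u_0)$.

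In both cases, reversing time gives equality. ∎
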